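\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Mil}{\mathsf{Mil}}
\newcommand{\Mm}{\mathsf{Mil}^{-}}
\newcommand{\Mp}{\mathsf{Mil}^{+}}
\newcommand{\cMil}{\mathsf{cMil}}
\newcommand{\CLC}{\mathsf{CLC}}
\newcommand{\RSP}{\mathrm{RSP}^{*}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\bis}{\mathrel{\underline{\leftrightarrow}}}
\newcommand{\ok}{\checkmark}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pos}{\Gamma^{\circ}}
\newcommand{\hub}{\operatorname{hub}}

\title[An Equational Reformulation of Milner's Proof System]
{An Equational Reformulation of Milner's Proof System\\ for Regular Expressions Modulo Bisimilarity}
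\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milner's proof system for bisimilarity of regular expressions consists of an equational part $\Mm$ and a fixed-point rule. Grabmayer showed that this rule can be exchanged for a rule that derives an equation from premises by a LLEE-witnessed coinductive proof. We determine how far the premises can be removed. After one equation is added to $\Mm$, no premises are needed: any two bisimilar expressions are linked to a common third one by two premise-free coinductive proofs. This gives a purely equational axiomatization, and a new, short proof that Milner's system is complete. The result is sharp in two ways. One coinductive proof does not always suffice, and without the added equation no number of premise-free coinductive proofs does. The underlying structure theory also shows that it is decidable in polynomial time whether a finite process graph is bisimilar to a regular expression.
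\end{abstract}

\maketitle

\section{Introduction}

In \cite{Mil84} Milner proposed to read regular expressions, then called \emph{star expressions}, as finite-state processes, and to identify them when they are bisimilar. His proof system $\Mil$ for this semantics extends a finite set $\Mm$ of equational axioms by the rule
\[
  \frac{e = f\cdot e+g}{e = f^*\cdot g}\ \RSP \qquad\text{(if $f$ does not terminate immediately).}
\]
He asked whether $\Mil$ is complete, and which process graphs are \emph{expressible}, that is, bisimilar to a star expression. Completeness was shown by Grabmayer \cite{Gra22}. Expressibility was shown to be decidable by Baeten, Corradini, and Grabmayer \cite{BCG07}, with a super-exponential bound. Sewell \cite{Sew97} proved that no finite set of equations can replace $\RSP$.

What $\RSP$ adds to $\Mm$ was described by Grabmayer in \cite{Gra23}. A \emph{LLEE-witnessed coinductive proof} of $e=f$ over a system $\sys$ is a process graph with properly nested loops, together with two $\sys$-provable solutions that have the values $e$ and $f$ at the start vertex. The rule $\mathrm{LCoProof}_n$ infers $e=f$ from $n$ premises if there is such a proof over $\Mm$ plus these premises. The main theorem of \cite{Gra23} states that
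\[
  \Mil\sim\cMil_1\sim\cMil\sim\CLC ,
\]
where $\sim$ means having the same theorems. Here $\cMil$ adds all rules $\mathrm{LCoProof}_n$ to $\Mm$, the system $\cMil_1$ adds only $\mathrm{LCoProof}_1$, and $\CLC$ consists of the rules $\mathrm{LCoProof}_n$ alone.

That theorem trades one conditional rule for another. By contrast, $\mathrm{LCoProof}_0$ is an axiom scheme. So the strongest form of the theorem that one could hope for is $\Mil\sim\cMil_0$, where $\cMil_0$ adds only $\mathrm{LCoProof}_0$ to $\Mm$. We show that this is false, and that it fails by a single equation. Let $\Mp$ extend $\Mm$ by the \emph{denesting axiom}
\begin{equation}\tag{den}\label{den}
  e^*\cdot(1+g)\cdot\bigl(f\cdot e^*\cdot(1+g)\bigr)^*
  \;=\;(e+f)^*\cdot\Bigl(1+g\cdot\bigl(f\cdot e^*\cdot(1+g)\bigr)^*\Bigr).
\end{equation}
We prove the following, for arbitrary star expressions.
\begin{enumerate}[label=(R\arabic*)]
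\item If $e$ and $f$ are bisimilar, then there are premise-free LLEE-witnessed coinductive proofs over $\Mp$ of $e=g$ and of $f=g$, for an expression $g$ that depends only on their common behavior (Theorem~\ref{thm:two}).
\item A single such proof of $e=f$ need not exist (Proposition~\ref{prop:one}).
\item The system $\cMil_0$ is strictly weaker than $\Mil$ (Theorem~\ref{thm:incomplete}).
\item Expressibility of finite process graphs is decidable in polynomial time (Theorem~\ref{thm:ptime}).
\end{enumerate}
Behind (R1) and (R4) is the fact that the bisimulation collapse of an expressible graph is always solvable in the finite equational theory $\Mp$.

\subsection*{Related work, and origin of the ideas}
Finite equational axiomatizations are known for fragments without $0$ \cite{FZ94,CDL02}. For $\mu$-terms, which are more expressive, there are infinite ones from the theory of iteration \cite{BE93}. The plan of solving the collapse is that of Grabmayer and Fokkink \cite{GF20} for $1$-free expressions; see also \cite{SRS21,ZL23}. It does not extend directly, because the class of graphs with nested loops is no longer closed under collapse \cite{Gra23b}. Polynomial-time decidability of expressibility was known for fragments such as the $1$-free one \cite{Gra23b}.

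We work with graphs whose nodes are steps rather than states, as in the position automata of \cite{Glu61,BS86}. Our reducible graphs adapt the orbit property and the cuts of Br\"uggemann-Klein and Wood \cite{BW98} to nondeterministic graphs. For $g=0$, axiom \eqref{den} is Conway's sum-star identity \cite{Con71}. For $e=0$ it is a relative of Troeger's axiom \cite{Tro93}.

\subsection*{Relation with the completeness proof in \cite{Gra22}}
That proof `crystallizes' a graph until its only redundancy lies in `twin-crystals', and then uses $\RSP$ to obtain a solution of the collapse. The pairs of covers in Section~\ref{sec:frames} play the role of twin-crystals, and the example in Section~\ref{sec:lower} follows their pattern. But we use neither crystallization nor completeness of $\Mil$, which we obtain as a by-product. In \cite[Sect.~8]{Gra23} it is stated that an analysis of \cite{Gra22} yields derivations of depth at most two in $\CLC$. The premises in such derivations range over all coinductively provable equations. By (R1) the instances of one equation are enough as premises, and by (R3) premises cannot be avoided.

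\subsection*{Overview}
Section~\ref{sec:prelim} recalls what we need from \cite{Gra23}, and Section~\ref{sec:graphs} introduces step graphs. We solve the terminating part of a graph in Section~\ref{sec:reducible}, and the other components in Section~\ref{sec:frames}. Then we prove (R1) and (R2) in Section~\ref{sec:main}, (R4) in Section~\ref{sec:ptime}, and (R3) in Section~\ref{sec:lower}.

\section{Process semantics, Milner's system, and coinductive proofs}\label{sec:prelim}

Star expressions are built from $0$, $1$, and actions by $+$, $\cdot$, and ${}^*$. The expressions $1$ and $e^*$ \emph{terminate}, a sum terminates if one summand does, and a product if both factors do. Transitions are generated as follows. We have $a\xrightarrow{a}1$. If $e\xrightarrow{a}e'$, then $e+f$ and $f+e$ have an $a$-transition to $e'$, the product $e\cdot f$ has one to $e'\cdot f$, and $e^*$ has one to $e'\cdot e^*$; if moreover $f$ terminates, then $f\cdot e\xrightarrow{a}e'$. We write $\bis$ for bisimilarity, which respects termination, and $L(e)$ for the usual language of $e$.

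\begin{defi}[proof systems]
The system $\Mm$ is equational logic with the following axioms: $+$ is associative, commutative, and idempotent with unit $0$; the product is associative with unit $1$; and
\[
 (e+f)g=eg+fg,\qquad 0e=0,\qquad e^*=1+ee^*,\qquad e^*=(1+e)^*.
\]
We put $\Mil=\Mm+\RSP$ and $\Mp=\Mm+\eqref{den}$. Provability in $\sys$ is denoted by $=_{\sys}$.
\end{defi}

A \emph{1-chart} is a finite rooted transition graph with a set of terminating vertices, whose transitions are labeled by actions or by $1$. An \emph{$\sys$-solution} of it assigns expressions $\pi(v)$ to the vertices such that $\pi(v)=_{\sys}\tau(v)+\sum_{v\xrightarrow{a}v'}a\cdot\pi(v')$. Here $a$ may be $1$, and $\tau(v)$ is $1$ or $0$ according to whether $v$ terminates. The value at the root is the \emph{principal value}. \emph{Guarded LLEE-1-charts} \cite[Def.~4.9]{Gra23} are defined by a loop condition that does not depend on which actions label the transitions. We use them only through the facts listed below.

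\begin{defi}[premise-free coinductive proofs]
We write $e\approx_{\sys}f$ if some guarded LLEE-1-chart has two $\sys$-solutions with principal values $e$ and $f$. The system $\cMil_0$ extends $\Mm$ by the axioms $e=f$ with $e\approx_{\Mm}f$. The system $\cMil_0^+$ extends $\Mp$ by the axioms $e=f$ with $e\approx_{\Mp}f$.
\end{defi}

The following results are taken from \cite{Gra23}.
\begin{enumerate}[label=(F\arabic*)]
\item $\Mil$ is sound for $\bis$, and $=_{\Mm}$ is a bisimulation. Every $e$ is $\Mm$-provably equal to $e'$ or to $1+e'$ for a non-terminating $e'$ (Prop.~2.14, Lemmas~3.3 and~3.6).
\item Every $e$ is the principal value of a $\Mm$-solution of a guarded LLEE-1-chart whose vertices are all reachable (Thm.~4.18, Lemma~4.21).
\item A guarded LLEE-1-chart has no cycle of $1$-transitions, and it has a $\Mm$-solution (Sect.~4, Lemma~6.4).
\item If $\sys$ extends $\Mm$ and proves only theorems of $\Mil$, then $e\approx_{\sys}f$ implies $e=_{\Mil}f$ (Prop.~6.8).
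\item If $e=_{\Mm}fe+g$ and $f$ does not terminate, then $e\approx_{\Mm}f^*g$ (Lemma~7.3).
\end{enumerate}

\begin{lem}\label{lem:den}
The two sides of every instance of \eqref{den} are related by $\approx_{\Mm}$. Hence all theorems of $\cMil_0^+$ are theorems of $\Mil$. Moreover, $=_{\Mp}$ is a bisimulation.
\end{lem}

\begin{proof}
Put $k=(fe^*(1+g))^*$ and $z=e^*(1+g)k$, and choose $e',f'$ for $e,f$ by (F1). In $\Mm$ we have $z=e'z+k+gk$. If $f=f'$, then $k=1+f'z$. If $f=1+f'$, then the body of $k$ equals $1+g+(e'+f')e^*(1+g)$, and so $k=1+gk+(e'+f')z$. In both cases $z=(e'+f')z+(1+gk)$. Now apply (F5) and $(e'+f')^*=(e+f)^*$. The second claim follows by (F4).

The rules of equational logic preserve the bisimulation conditions, so for the last claim it suffices to check them for \eqref{den}. Both sides terminate. Up to $=_{\Mp}$, the $a$-transitions of either side lead exactly to the expressions $hz$ with $e+f\xrightarrow{a}h$, and $hk$ with $g\xrightarrow{a}h$.
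\end{proof}

\section{Step graphs and their solutions}\label{sec:graphs}

We write $X+y$ and $X-y$ for adding and removing an element of a set. The symbol $\ok$ stands for termination. We put $X[Y]=(X-\ok)\cup Y$ if $\ok\in X$, and $X[Y]=X$ otherwise.

\begin{defi}[step graphs]
A \emph{(step) graph} $G$ is a finite set of nodes with successor sets $N(t)=N_G(t)\subseteq G+\ok$. A node $t$ is \emph{terminal} if $\ok\in N(t)$, and \emph{normed} if it can reach a terminal node. A set of nodes is \emph{closed} if it contains all successor nodes of its members. A \emph{component} is a strongly connected component that contains a cycle, and $c(G)$ is the number of edges inside components. A \emph{homomorphism} is a map $\varphi$ on nodes with $\varphi(N(t))=N(\varphi t)$, where $\varphi(\ok)=\ok$.

We obtain $G[Y]$ from $G$ by replacing each $N(t)$ with $N(t)[Y]$, and $G\ominus F$ by deleting all edges from terminal nodes to nodes in $F$.
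\end{defi}

Paths lift along homomorphisms. We will use the following consequence.
\begin{enumerate}[label=(L)]
\item If $\varphi\colon G\to H$ is a surjective homomorphism and $C'$ is a component of $H$, then some component $C$ of $G$ is mapped onto $C'$ in such a way that a successor of a node of $C$ lies in $C$ if and only if its image lies in $C'$.
\end{enumerate}
For $C$, take a bottom strongly connected component of the subgraph induced on $\varphi^{-1}(C')$.

\begin{defi}[solutions]
Let the nodes of $G$ be labeled by expressions $\ell(t)$. For a map $s$ from nodes to expressions we put $s(\ok)=1$ and $s(X)=\sum_{t\in X}s(t)$. We call $s$ an \emph{$\sys$-solution} if $s(t)=_{\sys}\ell(t)\cdot s(N(t))$ for all $t$.
\end{defi}

By idempotency of $+$, solutions pull back along label-preserving homomorphisms.

Let $\theta$ be one of $=_{\Mm}$, $=_{\Mp}$, and $\bis$. Let $I_\theta(e)$ consist of the pairs $(a,[e']_\theta)$ with $e\xrightarrow{a}e'$, and of $\ok$ if $e$ terminates. This set depends only on the class $[e]_\theta$. So we can form an infinite graph $\G_\theta$ whose nodes are the pairs $(a,[e]_\theta)$, with label $a$ and successor set $I_\theta(e)$. Let $\G_\theta(e)$ be the part that is reachable from $I_\theta(e)$.

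\begin{lem}\label{lem:hom}
Let $s$ be an $\sys$-solution of a graph $G$ labeled by actions, where $\sys$ is $\Mm$ or $\Mp$, and $=_{\sys}$ is contained in $\theta$. Then $t\mapsto(\ell(t),[s(N(t))]_\theta)$ is a homomorphism to $\G_\theta$ that maps every $X\subseteq G+\ok$ onto $I_\theta(s(X))$.
\end{lem}

\begin{proof}
Replace each summand $s(t)$ of $s(X)$ by $\ell(t)\cdot s(N(t))$, and read off the transitions. This gives the claim about $X$. Then take $X=N(t)$.
\end{proof}

\begin{defi}[position graphs, refinement]
The \emph{position graph} $\Gamma(e)$ has the occurrences of actions in $e$ as its labeled nodes. It is defined together with an initial set $I(e)$. The graphs $\Gamma(0)$ and $\Gamma(1)$ are empty, with $I(0)=\emptyset$ and $I(1)=\{\ok\}$. The graph $\Gamma(a)$ has one node $t$, with $N(t)=\{\ok\}$ and $I(a)=\{t\}$. Further:
\begin{align*}
\Gamma(e+f)&=\Gamma(e)\cup\Gamma(f), & I(e+f)&=I(e)\cup I(f),\\
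\Gamma(e\cdot f)&=\Gamma(e)[I(f)]\cup\Gamma(f), & I(e\cdot f)&=I(e)[I(f)],\\
\Gamma(e^*)&=\Gamma(e)[I(e)+\ok], & I(e^*)&=I(e)+\ok .
\end{align*}
Let $\Pos(e)$ be the part reachable from $I(e)$. We say that $h$ \emph{refines $e$ over $\sys$} if $\Pos(h)$ has an $\sys$-solution $s$ with $s(I(h))=_{\sys}e$.
\end{defi}

\begin{lem}\label{lem:refine}
Let $\sys$ be $\Mm$ or $\Mp$. Refinement over $\sys$ is reflexive, and it is preserved by $+$, $\cdot$, and ${}^*$. If $h$ refines $e$ over $\sys$, and $=_{\sys}$ is contained in $\theta$, then a label-preserving homomorphism maps $\Pos(h)$ onto $\G_\theta(e)$.
\end{lem}

\begin{proof}
Let $s_i$ witness that $h_i$ refines $e_i$. For $h_1+h_2$ use $s_1$ and $s_2$. For $h_1h_2$ use $s_1(t)\cdot e_2$ and $s_2$. For $h_1^*$ use $s_1(t)\cdot e_1^*$, noting that $e_1^*=s_1(I(h_1)-\ok)^*$ is provable. Reflexivity follows, as $0$, $1$, and $a$ refine themselves. The last claim is Lemma~\ref{lem:hom}.
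\end{proof}

We denote the solution of $\Pos(e)$ from this proof by $\langle t\rangle$. It has the form $\ell(t)\cdot e_1\cdots e_m$, where the $e_i$ are the right-hand factors and the enclosing stars met on the way from $t$ to the root of $e$.

\begin{lem}\label{lem:realize}
\begin{enumerate}[label=(\roman*)]
\item Let $G$ be labeled by actions, and suppose that it has a $\Mp$-solution under every relabeling by actions. Then for every $X\subseteq G+\ok$ there are an expression $h$ and a label-preserving homomorphism $\Pos(h)\to G$ that maps $I(h)$ onto $X$.
\item Let $\sys$ be $\Mm$ or $\Mp$. If $e\approx_{\sys}f$, then some $h$ refines both $e$ and $f$ over $\sys$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Label the nodes with distinct auxiliary actions, take a solution $s$, and put $h_0=s(X)$. The homomorphism $G\to\G_{\bis}$ of Lemma~\ref{lem:hom} is injective, and its image contains $\G_{\bis}(h_0)$, onto which $\Pos(h_0)$ is mapped. Compose, and restore the original labels.

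(ii) For a vertex $v$ of the given 1-chart, consider the vertices that $v$ reaches by $1$-transitions. Let $I(v)$ consist of the action transitions that leave them, and of $\ok$ if one of them terminates. The action transitions $t$ form a graph with $N(t)=I(\text{target of }t)$. As there are no cycles of $1$-transitions, a solution $\pi$ of the 1-chart gives a solution $s(t)=\ell(t)\cdot\pi(\text{target of }t)$ of this graph with $s(I(v))=_{\sys}\pi(v)$. By (F3) we can apply (i) with $X=I(\text{root})$. Pull back the two given solutions.
\end{proof}

\section{Reducible graphs, and coherence of their solutions}\label{sec:reducible}

In this section and the next, graphs are labeled by arbitrary expressions, and equations between expressions are meant to be provable in $\Mp$.

\begin{defi}[reducible graphs]
A \emph{gate} of a component $C$ is a node $t\in C$ with $N(t)\not\subseteq C$. Suppose that $y\in C$ is a successor of all gates. The \emph{body} $C_y$ is the graph on $C$ in which a gate $t$ has the successor set $((N(t)\cap C)-y)+\ok$, and the other nodes keep their successors.

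A graph is \emph{reducible} if all its nodes are normed, and for every component $C$:
\begin{enumerate}[label=(\alph*)]
\item all gates $t$ have the same \emph{exit set} $Z=N(t)\setminus C$, and
\item the gates have a common successor $y\in C$, a \emph{pivot}, such that $C_y$ is reducible.
\end{enumerate}
\end{defi}

The recursion is well-founded, because $c(C_y)<c(G)$. The condition on a component depends only on its inner edges, its gates, and the equality of their exit sets. This gives:
\begin{enumerate}[label=(O)]
\item Closed subsets of reducible graphs are reducible. If $G$ and $H$ are disjoint and reducible, and $\emptyset\ne X\subseteq H+\ok$, then $G[X]\cup H$ is reducible.
\end{enumerate}

\begin{lem}\label{lem:closure}
Let $G$ be reducible, and $F\subseteq G$. Then $G\ominus F$, $G[F+\ok]$, and all homomorphic images of $G$ are reducible.
\end{lem}

\begin{proof}
Normedness is clear in all cases. First let $y$ be a node that is not a successor of a terminal node, and let $D$ be the set of nodes reachable from $y$. In $G[y+\ok]$ the set $D$ is a component with exit set $\{\ok\}$ and pivot $y$, whose body is the closed subset $D$ of $G$. The other components are components of $G$, with the same gates and uniformly changed exit sets. So $G[y+\ok]$ is reducible.

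For $G\ominus F$ we use induction on $c(G)$. Each of its components lies within a component $C$ of $G$, with exit set $Z$ and pivot $y$, say. If $\ok\notin Z$, the successor sets on $C$ are unchanged. Otherwise the terminal nodes in $C$ are its gates. By induction $B=C_y\ominus(F\cap C)$ is reducible. Let $B'=B$ if $y\in F$, and $B'=B[y+\ok]$ otherwise. Then $B'$ is reducible, and $G\ominus F$ agrees on $C$ with $B'[Z\setminus F]$. As $Z\setminus F$ is nonempty and disjoint from $C$, the components within $C$ satisfy (a) and (b).

For any node $y$ we now see that $G[y+\ok]=(G\ominus\{y\})[y+\ok]$ is reducible. Iterating over $F$ settles $G[F+\ok]$.

For a surjective homomorphism $\varphi$ we again use induction on $c(G)$. Lift a component $C'$ of the image to $C$ by (L), and let $C$ have exit set $Z$ and pivot $y$. A node of $C$ is a gate if and only if its image is. So the gates of $C'$ have exit set $\varphi(Z)$, and the common successor $y'=\varphi y$. The body $C'_{y'}$ is a homomorphic image of $C_y\ominus(C\cap\varphi^{-1}(y'))$, and hence is reducible.
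\end{proof}

\begin{defi}[standard solutions]
A \emph{standard solution} $s$ of a reducible graph is defined from the bottom up. If $t$ is not on a cycle, put $s(t)=\ell(t)\cdot s(N(t))$. For a component $C$ with exit set $Z$, choose a pivot $y$ and a standard solution $s'$ of $C_y$, and put
\[
  s(t)=s'(t)\cdot s'(y)^*\cdot s(Z)\qquad(t\in C).
\]
We identify maps that are provably equal.
\end{defi}

We have $s(Z+y)=s'(y)^*s(Z)$, so right-distributivity shows that $s$ is indeed a solution. Right-distributivity and the first paragraph of the preceding proof also give:
\begin{enumerate}[label=(S)]
\item If $r$ is a standard solution of $B$, and $y$ is not a successor of a terminal node, then $t\mapsto r(t)\cdot r(y)^*$ is a standard solution of $B[y+\ok]$.
\end{enumerate}

\begin{defi}[regions]
A \emph{region} $(Q,X)$ of $G$ consists of a reducible graph $Q$ on a subset of the nodes of $G$, with the same labels, and a nonempty set $X\subseteq G+\ok$, such that $N_G(t)=N_Q(t)[X]$ for all $t\in Q$, and $X$ is disjoint from $N_Q(t)-\ok$ for all terminal nodes $t$ of $Q$.
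\end{defi}

The loops of a region may be nested quite differently from those of $G$. The next lemma shows that this does not matter. It is the only place where \eqref{den} is used to construct solutions.

\begin{lem}[coherence]\label{lem:coherence}
Let $(Q,X)$ be a region of a reducible graph $G$, and let $s$ and $r$ be standard solutions of $G$ and $Q$. Then $s(t)=r(t)\cdot s(X)$ for all $t\in Q$.
\end{lem}

\begin{proof}
We use lexicographic induction on $(c(G),c(Q))$, and treat the nodes of $Q$ from the bottom up. For a node that is not on a cycle of $Q$ the claim follows from that for its successors.

Let $D$ be a component of $Q$ with exit set $Z'$, on which $r$ is defined from the pivot $z$ and the standard solution $r'$ of $B=D_z$. Put $Y=Z'[X]$. We already know that $s(Y)=r(Z')s(X)$. For a terminal node $t$ of $B$, the set $N_G(t)$ is the disjoint union of $N_B(t)-\ok$, $\{z\}$, and $Y$. So $(B,Y+z)$ is a region of $G$, and by induction $s(t)=r'(t)\cdot(s(z)+s(Y))$ on $D$. It therefore suffices to show
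\begin{equation}\label{eq:goal}
  s(z)=r'(z)\cdot r'(z)^*\cdot s(Y).
\end{equation}
The set $D$ lies in a component $C$ of $G$ with exit set $Z$, on which $s$ is defined from the pivot $y$ and the standard solution $s'$ of $C_y$. Put $k=s'(y)^*s(Z)$, so that $s(t)=s'(t)k$ on $C$ and $s(Z+y)=k$. We may apply the induction hypothesis to all regions of $C_y$.

\emph{Case 1: $Y\subseteq C$.} Then $D$ contains no gate of $C$, and $(B[z+\ok],Y)$ is a region of $C_y$. With (S) we get $s'(z)=r'(z)r'(z)^*s'(Y)$. Multiply by $k$.

In the remaining cases $Y\not\subseteq C$. Then the gates of $C$ in $D$ are the terminal nodes of $B$. They have $y$ as a successor in $G$, and $Y\setminus C=Z$. Put $Y_0=(Y\cap C)-y$ and $g=s'(Y_0)$.

\emph{Case 2: $y\in Y$.} Then $(B[z+\ok],Y_0+\ok)$ is a region of $C_y$, and so $s'(z)=r'(z)r'(z)^*(1+g)$. Multiply by $k$, and use $(1+g)k=s(Y)$.

\emph{Case 3: $y=z$.} Then $(B,Y_0+\ok)$ is a region of $C_y$. With $f=r'(z)$ we get $s'(y)=f(1+g)$. So $k=k_0\,s(Z)$ for $k_0=(f(1+g))^*$, and $s(Y)=(1+gk_0)s(Z)$. By \eqref{den} with $e=0$,
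\[
 s(z)=f(1+g)k_0\,s(Z)=ff^*(1+gk_0)s(Z)=ff^*s(Y).
\]

\emph{Case 4: $y\in N_B(t)$ for all terminal nodes $t$ of $B$.} Let $r''$ be a standard solution of $B'=B\ominus\{y\}$, and put $e=r''(z)$ and $f=r''(y)$. We have $B=B'[y+\ok]$. By (S), and the induction hypothesis for $(B,\{\ok\})$ as a region of $B$, we get $r'(z)=ef^*$. Further, $(B'[z+\ok],Y_0+\ok)$ is a region of $C_y$, which gives $s'(t)=r''(t)e^*(1+g)$ on $D$. So $k=k_0\,s(Z)$ for $k_0=(fe^*(1+g))^*$, and $s(Y)=(1+gk_0)s(Z)$. By \eqref{den},
\[
 s(z)=ee^*(1+g)k_0\,s(Z)=e(e+f)^*s(Y).
\]
Finally $(e+f)^*=f^*(ef^*)^*$ by \eqref{den} with $g=0$, and \eqref{eq:goal} follows.
\end{proof}

\section{Components that cannot terminate}\label{sec:frames}

Throughout this section $K$ is a strongly connected graph with a cycle and without terminal nodes. It has no gates that would show where an outermost iteration begins. We will see that two choices of such a place, used together, are always enough.

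\begin{defi}[covers, parts, frames]
Let $\emptyset\neq U\subseteq K$. A \emph{$U$-cover} is a reducible graph $B$, possibly empty, with a map $\varphi\colon B\to K$ such that $N_K(\varphi t)=\varphi(N_B(t))[U]$ for all $t$. A component $C$ of $B$ is \emph{clean} if every $t\in C$ with $U\subseteq N_K(\varphi t)$ is terminal.

The graph $K_U$ arises from $K$ by replacing $N(t)$ with $(N(t)\setminus U)+\ok$ whenever $U\subseteq N(t)$. A \emph{$U$-part} is a closed, reducible subset of $K_U$.

A \emph{frame} of $K$ consists of a $U_1$-cover $(B_1,\varphi_1)$ and a $U_2$-cover $(B_2,\varphi_2)$ such that $U_1\cup U_2\subseteq\varphi_1(B_1)\cup\varphi_2(B_2)$.
\end{defi}

Every $U$-part is a $U$-cover with only clean components. In a frame, $\varphi_1(B_1)\cup\varphi_2(B_2)$ is nonempty and closed in $K$, and hence is all of $K$. If $C$ is a component of a $U$-cover, with exit set $Z$ and pivot $y$, then
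\begin{equation}\label{eq:inner}
 C_y\text{ is a $W_C$-cover, where } W_C=\varphi(Z+y)[U];\qquad
 \text{if $C$ is not clean, then } U\subseteq\varphi(C\cup Z).
\end{equation}

\begin{lem}\label{lem:clean}
If all components of a $U$-cover $B$ are clean, then $\varphi(B)$ is a $U$-part.
\end{lem}

\begin{proof}
Make every $t$ with $U\subseteq N_K(\varphi t)$ terminal. This changes only nodes that are not on cycles, so the graph stays reducible. Then apply $\ominus\,\varphi^{-1}(U)$. Now $\varphi$ is a homomorphism to $K_U$, and Lemma~\ref{lem:closure} applies.
\end{proof}

\begin{lem}\label{lem:twin}
If $K$ has a frame, then there are a $U_1$-part $R_1$ and a $U_2$-part $R_2$ with $K=R_1\cup R_2$ such that for all $t\in R_1\cap R_2$ we have $U_1\subseteq N(t)$ if and only if $U_2\subseteq N(t)$.
\end{lem}

\begin{proof}
Take a frame with minimal $c(B_1)+c(B_2)$. Suppose that a component $C$ of $B_1$, with exit set $Z$ and pivot $y$, is not clean. Let $B'$ be the part of $B_1$ reachable from $Z$, which is disjoint from $C$. By \eqref{eq:inner} the $U_1$-cover $B'$ and the $W_C$-cover $C_y$ form a frame. But $c(B')+c(C_y)<c(B_1)$, a contradiction. By symmetry and Lemma~\ref{lem:clean}, in every minimal frame $R_i=\varphi_i(B_i)$ is a $U_i$-part.

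Suppose that $U_1\subseteq R_2$. Then $B_1[\varphi_2^{-1}(U_1)]\cup B_2$ is a $U_2$-cover by (O). Together with the empty $U_2$-cover it forms another minimal frame, whose parts $K$ and $\emptyset$ are as required. The case $U_2\subseteq R_1$ is symmetric.

Otherwise $R_1$ and $R_2$ are as required. For if $t\in R_2$ and $U_2\not\subseteq N(t)$, then $N(t)\subseteq R_2$, and hence $U_1\not\subseteq N(t)$. The converse for $t\in R_1$ is symmetric.
\end{proof}

\begin{lem}\label{lem:framesolve}
If $K$ has a frame, then it has a $\Mp$-solution $s$ with $s(t)\cdot0=s(t)$ for all $t$.
\end{lem}

\begin{proof}
Take $R_1,R_2$ from Lemma~\ref{lem:twin}, with standard solutions $s_1,s_2$. Put $X=U_1\cup U_2$ and $Q=R_1\cap R_2$. A node of $Q$ is terminal in all or in none of $K_{U_1}$, $K_{U_2}$, and $K_X$. So $Q$ is closed in $K_X$, and we give it the successor sets of $K_X$. It is then a closed subset of $R_1\ominus(U_2\cap R_1)$, and hence has a standard solution $r$. If $Q\neq\emptyset$, it has a terminal node. In this case $U_2\setminus U_1\subseteq R_1$, and $(Q,(U_2\setminus U_1)+\ok)$ is a region of $R_1$; symmetrically for $R_2$.

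For $t\in X$ choose $i(t)$ with $t\in R_{i(t)}$. If $Q\neq\emptyset$, choose $i=1$ on $U_2\setminus U_1$, and $i=2$ on $U_1\setminus U_2$. We look for expressions $z_1,z_2$ such that $z_j=w(U_j)$, where $w(t)=s_{i(t)}(t)\cdot z_{i(t)}$. These equations have the form $z_1=\alpha z_1+\beta z_2$ and $z_2=\gamma z_1+\delta z_2$, and they are solved by
\[
  z_1=(\alpha+\beta\delta^*\gamma)^*\cdot0,\qquad z_2=\delta^*\gamma z_1 .
\]
For $t\in Q$, Lemma~\ref{lem:coherence} gives
\[
 s_1(t)z_1=r(t)\bigl(z_1+s_1(U_2\setminus U_1)z_1\bigr)=r(t)\,w(X).
\]
By symmetry $s_2(t)z_2$ has the same value. So $s(t)=s_i(t)z_i$ for $t\in R_i$ is well-defined up to provability, and $s(U_i)=z_i$. Multiplying the equations of $R_i$ by $z_i$ shows that $s$ solves $K$. Also $z_i\cdot0=z_i$.
\end{proof}

\section{From Milner's system to premise-free coinductive proofs}\label{sec:main}

\begin{defi}[structured graphs]
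The \emph{normed part} of a graph is the subgraph induced on its normed nodes, with the same terminal nodes. A graph is \emph{structured} if its normed part is reducible, and each component of non-normed nodes, as an induced subgraph, has a frame.
\end{defi}

\begin{lem}\label{lem:structured}
Position graphs are structured. Closed subsets and homomorphic images of structured graphs are structured. In particular $\G_{\bis}(e)$ is structured for every $e$.
\end{lem}

\begin{proof}
We use induction on expressions. Constants, actions, and sums are clear. For $e^*$, the normed nodes and the non-normed components are those of $\Gamma(e)$, and Lemma~\ref{lem:closure} applies to the normed part. For $e\cdot f$, if $I(f)$ contains $\ok$ or a normed node, then again the normed nodes are unchanged, and (O) applies. Otherwise all nodes of $\Gamma(e)$ become non-normed. A formerly normed component $C$ with pivot $y$ then induces the subgraph $C_y[\{y\}]$. So $C_y$ is a $\{y\}$-cover of it, and forms a frame with itself.

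The claim on closed subsets is clear. Homomorphisms preserve and reflect normedness, so Lemma~\ref{lem:closure} handles the normed part of an image. By (L), a non-normed component of the image is a homomorphic image of a non-normed component, and composing with this homomorphism transfers frames. The last claim follows by Lemma~\ref{lem:refine}.
\end{proof}

\begin{prop}\label{prop:solve}
Every structured graph has a $\Mp$-solution, under every labeling.
\end{prop}

\begin{proof}
We first treat the non-normed nodes from the bottom up, keeping $s(t)\cdot 0=s(t)$, and hence $s(t)\cdot e=s(t)$ for all $e$. For a node that is not on a cycle put $s(t)=\ell(t)s(N(t))$. Now let $P$ be a non-normed component or, in the last step, the normed part. For $t\in P$ let $E(t)$ be the set of its successor nodes outside $P$. These are non-normed, and have been treated. Solve the induced graph $P$ with the labels $\ell(t)\cdot(1+s(E(t)))$, by Lemma~\ref{lem:framesolve} or by a standard solution. Since $(1+s(E(t)))\cdot e=e+s(E(t))$ for all $e$, the original equations hold.
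\end{proof}

\begin{thm}\label{thm:two}
For every star expression $e$ there is an expression $g$, depending only on the bisimilarity class of $e$, such that $e\approx_{\Mp}g$. Consequently $e\bis f$ holds if and only if $e\approx_{\Mp}g\approx_{\Mp}f$ for some $g$.
\end{thm}

\begin{proof}
The graph $\G_{\bis}(e)$ and the set $I_{\bis}(e)$ depend only on the class of $e$. By Lemma~\ref{lem:structured} and Proposition~\ref{prop:solve} we can fix a $\Mp$-solution $s$ of this graph. Put $g=s(I_{\bis}(e))$.

By (F2), take a guarded LLEE-1-chart with a $\Mm$-solution $\pi$ with principal value $e$. By soundness, $I_{\bis}(\pi(v))$ consists of
\begin{itemize}
\item $\ok$, if $v$ terminates,
\item the nodes $(a,[\pi(v')])$ for the action transitions $v\xrightarrow{a}v'$, and
\item the elements of $I_{\bis}(\pi(v'))$ for the transitions $v\xrightarrow{1}v'$.
\end{itemize}
As all vertices are reachable, these sets lie in $\G_{\bis}(e)+\ok$. Put $\pi'(v)=s(I_{\bis}(\pi(v)))$. Since $s(a,[\pi(v')])=_{\Mp}a\cdot\pi'(v')$, the same description shows that $\pi'$ is a $\Mp$-solution of the 1-chart. Its principal value is $g$. The `if' part of the last claim is soundness, by Lemma~\ref{lem:den} and (F1).
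\end{proof}

The intermediate expression cannot be avoided. For $1$-free coinductive reasoning this phenomenon is known from \cite[Ex.~4.1]{GF20}; we show that it persists modulo $\Mp$.

\begin{prop}\label{prop:one}
The expressions $e_a=(a(a+b)+b)^*0$ and $e_b=(b(a+b)+a)^*0$ are bisimilar, but $e_a\approx_{\Mp}e_b$ does not hold.
\end{prop}

\begin{proof}
Both can perform $a$ and $b$ in every state, and never terminate. So they are bisimilar.

We first show that $e_a\neq_{\Mp}(a+b)e_a$. Let $\Lambda(e)\subseteq\Z_2$ be the set of parities of the lengths of words in $L(e)$. Let $\varepsilon(e)=\{0\}$ if $L(e)$ has a nonempty word, and $\varepsilon(e)=\emptyset$ otherwise. Define $\Phi(e)\subseteq\Z_2$ to be empty for constants and actions, and, with $\oplus$ for sumsets,
\[
 \Phi(e+f)=\Phi(e)\cup\Phi(f),\quad \Phi(ef)=\Phi(e)\cup(\Lambda(e)\oplus\Phi(f)),\quad
 \Phi(e^*)=\Lambda(e^*)\oplus(\Phi(e)\cup\varepsilon(e)).
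\]
The two sides of each axiom of $\Mp$ have the same $L$ and $\Phi$. For $e^*=1+ee^*$, use that $\Lambda(e)\oplus\Lambda(e^*)=\Lambda(e^*)$ if $L(e)\ne\emptyset$. In \eqref{den}, if $L(f)\neq\emptyset$ both sides have the value $\Phi((e+f+g)^*)$, and otherwise both have the value $\Phi(e^*(1+g)f)$. The other axioms are immediate. Now substitute $0$ for $b$. Then $\Phi$ has the value $\{0\}$ for $e_a$, and $\{1\}$ for $(a+b)e_a$.

So modulo $\Mp$ the expression $e_a$ generates a deterministic automaton with two states, and so does $e_b$. The reachable part of their product has three states, each with transitions to exactly the other two. Let $T$ be the graph with three nodes, each having the other two as its successors. If $e_a\approx_{\Mp}e_b$, then by Lemmas~\ref{lem:realize} and~\ref{lem:refine} some $\Pos(h)$ maps homomorphically onto $T$: send each node to the pair of states that it enters. So $T$ has a frame, and by Lemma~\ref{lem:twin} it is the union of two parts. But for $|U|\le2$ the graph $T_U$ has a two-element component whose gates have no common successor in it, and for $|U|=3$ it has no terminal node. So every part has at most one node, a contradiction.
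\end{proof}

\section{Expressibility in polynomial time}\label{sec:ptime}

Reducibility can be tested in polynomial time, because any common successor $y'\in C$ of the gates of a component can serve as its pivot. Indeed, if $y\neq y'$ is a pivot, then $C_{y'}=(C_y\ominus\{y'\})[y+\ok]$ is reducible by Lemma~\ref{lem:closure}. So the recursion needs no backtracking, and each recursive call removes an edge.

For $K$ as in Section~\ref{sec:frames} there is a largest $U$-part $R(U)$. It consists of the nodes from which the reachable part of $K_U$ is reducible, and so it is computable in polynomial time. The remaining difficulty is that there are exponentially many sets $U$. For each $t\in K$ we form the chain
\[
  H_0=N(t),\qquad H_{i+1}=H_i\setminus R(H_i),
\]
until it becomes empty or stationary. Let $\mathcal H$ be the family of nonempty sets in these chains. It has at most $|K|^2$ members.

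\begin{lem}\label{lem:test}
$K$ has a frame if and only if $H\cup H'\subseteq R(H)\cup R(H')$ for some $H,H'\in\mathcal H$.
\end{lem}

\begin{proof}
The condition is sufficient, since parts are covers. Suppose that it fails. Then no chain becomes empty. In a chain, a node $u\in R(H_i)$ with $H_i\not\subseteq N(u)$ has $N(u)\subseteq R(H_i)$, and hence $H_{i+1}\not\subseteq N(u)$. So $K_{H_{i+1}}$ agrees on $R(H_i)$ with $R(H_i)[(H_i\cap R(H_i))+\ok]$. By Lemma~\ref{lem:closure} we get $R(H_i)\subseteq R(H_{i+1})$.

Say that $H\in\mathcal H$ \emph{absorbs} $U$ if $H\cap R(H)=\emptyset$ and $H\subseteq U\subseteq H\cup R(H)$. We have just seen that the last member of the chain for $t$ absorbs $N(t)$. We claim:
\begin{center}
for every nonempty $U$-cover $B$, some $H\in\mathcal H$ absorbs $U$ and satisfies $\varphi(B)\subseteq R(H)$.
\end{center}
Given a frame, the claim yields $H,H'\in\mathcal H$ with $K=R(H)\cup R(H')$, contrary to our assumption. So it remains to prove the claim, which we do by induction on $c(B)$.

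Take a bottom strongly connected component of $B$. If it is a node $t$ that is not on a cycle, then $N_B(t)=\{\ok\}$, so that $U=N_K(\varphi t)$ is absorbed by some $H$. Otherwise it is a component $C$ with exit set $\{\ok\}$ and a pivot $y$. By \eqref{eq:inner} and induction, some $H$ absorbs $U+\varphi y$ and has $\varphi y\in R(H)$. Then $\varphi y\notin H$, and so $H$ absorbs $U$.

With this $H$, form the $H$-cover $\tilde B=B[(U\setminus H)+\ok]\cup R(H)$, using a disjoint copy of $R(H)$. If all its components are clean, then $\varphi(B)\subseteq R(H)$ by Lemma~\ref{lem:clean}. Otherwise take an unclean component $C$ from which no other one is reachable. It is a component of $B$; let $Z$ be its exit set in $\tilde B$, and $y$ a pivot. By Lemma~\ref{lem:clean} we have $\varphi(Z-\ok)\subseteq R(H)$. By induction some $H'\in\mathcal H$ absorbs $W_C$ and has $\varphi(C)\subseteq R(H')$. Now \eqref{eq:inner} gives $H\subseteq R(H')\cup R(H)$, and $H'\subseteq W_C\subseteq R(H')\cup R(H)\cup H$. This contradicts our assumption.
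\end{proof}

\begin{thm}\label{thm:ptime}
It is decidable in polynomial time whether a finite process graph is bisimilar to a star expression.
\end{thm}

\begin{proof}
Compute bisimilarity on the vertices, in polynomial time. Define a step graph $G$ in the same way as $\G_{\bis}(e)$, with nodes $(a,[v])$ and sets $I(v)$, starting from the root. If the process graph is bisimilar to $e$, then $G$ is isomorphic to $\G_{\bis}(e)$, and hence structured. Conversely, if $G$ is structured, then it has a $\Mp$-solution $s$. By soundness, relating each reachable vertex $v$ to the expressions bisimilar to $s(I(v))$ is a bisimulation. Whether $G$ is structured can be decided in polynomial time by the test for reducibility and Lemma~\ref{lem:test}.
\end{proof}

\section{The denesting axiom cannot be dropped}\label{sec:lower}

In this section we construct two bisimilar expressions that $\cMil_0$ cannot prove equal. We write $\G(e)$ for $\G_\theta(e)$ where $\theta$ is $=_{\Mm}$. All homomorphisms preserve labels. The \emph{label of a path} is the word of the labels of its nodes after the first.

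From now on $K$ is the graph on seven actions, each labeled by itself, with
\[
\begin{array}{llll}
 N(x)=\{x,a,b,m,n\}, & N(a)=\{x,b,m,n\}, & N(m)=\{x,p\}, & N(p)=\{b,m,n\},\\
                     & N(b)=\{x,a,m,n\}, & N(n)=\{x,q\}, & N(q)=\{a,m,n\}.
\end{array}
\]
It has the mirror symmetry that exchanges $a,m,p$ with $b,n,q$. A graph is \emph{over $K$} if its labeling is a homomorphism to $K$. Put $k_a=(x(1+a))^*$, $k_b=(x(1+b))^*$, $\mu=m(p+x(1+a)k_a)$, $\nu=n(q+x(1+b)k_b)$, and
\[
  e_0=\bigl(\mu+(\nu+bk_b)\,\nu^*(\mu+ak_a)\bigr)^*\cdot0 .
\]
Then $\Gamma(e_0)$ is over $K$, and $I(e_0)$ has the labels $b,m,n$. So $\Pos(h)$ and $\G(h)$ are over $K$ whenever $h\bis e_0$.

For a set $\Delta$ of actions, a \emph{$\Delta$-class} of a graph is a bottom strongly connected component of the subgraph induced by the nodes with labels in $\Delta$. All classes below contain a cycle. An \emph{$x$-class} is an $\{x\}$-class. Homomorphisms map $x$-classes onto $x$-classes, and every $x$-class of the image arises in this way.

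The plan is as follows. Modulo $\Mm$, no expression for $K$ can make do with a single $x$-class (Lemma~\ref{lem:escape}). We then build a graph $S$ over $K$ that a coinductive proof cannot simplify without merging $x$-classes in this forbidden way (Lemma~\ref{lem:rigid}).

\subsection*{Stars in position graphs}
Let $\sigma$ be an occurrence of a star $f^*$ in $h$, viewed also as the set of nodes of $\Gamma(f)$. Its \emph{gates} are the terminal nodes of $\Gamma(f)$, and its \emph{entries} are the nodes in $I(f)$. There is a set $\hub(\sigma)$, containing the entries, such that $N_{\Gamma(h)}(t)=N_{\Gamma(f)}(t)[\hub(\sigma)]$ for $t\in\sigma$. An edge from a gate to $\hub(\sigma)$ is a \emph{hub edge}, and one from a gate to an entry is a \emph{back edge}. Every edge from $\sigma$ that is not a hub edge is an edge of $\Gamma(f)$, and so stays in $\sigma$.

For a class $C$, the smallest subexpression whose position graph contains all edges of $C$ is a star with a back edge in $C$. So there is an outermost star $\sigma(C)$ with a back edge in $C$, and it contains $C$. A back edge of $\sigma$, or of a star around $\sigma$, that starts in $\sigma$ is a hub edge of $\sigma$. Hence:
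\begin{enumerate}[label=(N)]
\item If a class $C$ meets $\sigma$ and contains no hub edge of $\sigma$, then $\sigma(C)$ lies strictly inside $\sigma$.
\end{enumerate}

\begin{lem}\label{lem:escape}
Let $h\bis e_0$. From every $x$-class of $\G(h)$ there is a path to a different $x$-class whose label is $wx^l$, for a nonempty word $w$ without $x$, and $l\geq1$.
\end{lem}

\begin{proof}
We use an invariant of $\Mm$. Let $\alpha(e)$ be empty for constants and actions, and put
\[
 \alpha(e+f)=\alpha(e)\cup\alpha(f),\qquad \alpha(e^*)=\alpha(e)\cup\{c \mid x,xc\in L(e)\},
\]
where $c$ ranges over actions. Let $\alpha(ef)$ be $\alpha(e)\cup\alpha(f)$ if $L(e)$ contains a word $x^i$ with $i\ge0$, and $\alpha(e)$ otherwise. Both sides of every axiom of $\Mm$ have the same $L$ and $\alpha$. So $\alpha(\langle t\rangle)$ depends only on the image of $t\in\Pos(h)$ in $\G(h)$.

Lift the given $x$-class to one of $\Pos(h)$. Delete all edges that lead from an $x$-node outside the $x$-classes to a node not labeled $x$. Let $P$ be the part of the remaining graph that is reachable from the lifted class. We will find two $x$-classes in $P$ on which $\alpha(\langle t\rangle)$ takes disjoint sets of values. One of them has an image different from the given class. A path to it in $P$ splits, at its visits to $x$-classes, into single $x$-edges and segments with labels $wx^l$. One of these segments projects to a path as required.

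All classes are now taken in $P$. Let $H(\sigma)$ be the set of labels in $\hub(\sigma)$. A gate labeled $c$ forces $H(\sigma)\subseteq N(c)$. So (N) yields:
\begin{enumerate}[label=(T)]
\item Let $\sigma$ contain a node of $P$ with label in $\Delta$. If $H(\sigma)\cap\Delta=\emptyset$, or if $H(\sigma)\not\subseteq N(c)$ for all $c\in\Delta$, then the star of some $\Delta$-class lies strictly inside $\sigma$.
\end{enumerate}
Let $\sigma_0$ be innermost among the stars of $\{a,b\}$-classes. Call a star \emph{small} if it lies strictly inside $\sigma_0$.

\emph{Step 1. If an $\{n,q\}$-class has a small star $\sigma$, then the star of some $\{x,b\}$-class lies strictly inside $\sigma$.}
The class contains a back edge of $\sigma$. If that edge ends in a $q$-node, then all gates are labeled $n$. The $a$-successors of this $q$-node then lie in $\sigma$, and (T) for $\{a,b\}$ contradicts the choice of $\sigma_0$. So it leads from a $q$-node to an $n$-node, and $n\in H(\sigma)\subseteq\{a,m,n\}$. The $n$-node is not a gate, so its $x$-successors lie in $\sigma$. Apply (T) to $\{x,b\}$.

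\emph{Step 2. If an $\{x,b\}$-class has a small star $\sigma$, then either the star of some $\{n,q\}$-class lies strictly inside $\sigma$, or there is an $x$-class $C$ with $b\in\alpha(\langle t\rangle)$ and $a\notin\alpha(\langle t\rangle)$ for all $t\in C$.}
The set $H(\sigma)$ meets $\{x,b\}$ because of the back edge. It meets $\{a,b\}$ by (T), as the class contains a $b$-node. So $b\in H(\sigma)$ or $\{x,a\}\subseteq H(\sigma)$. In both cases $H(\sigma)$ is contained in neither $N(n)$ nor $N(q)$. If $\sigma$ contains an $n$-node of $P$, we are done by (T).

Otherwise every node of $P$ in $\sigma$ with an $n$-successor in $P$ is a gate. This applies to $b$-nodes, so $b\notin H(\sigma)$ and $\{x,a\}\subseteq H(\sigma)$. It would apply to $a$-nodes, but $a\notin N(a)$; so $\sigma$ contains no $a$-node of $P$. It also applies to all nodes of an $x$-class $C$ within the given class. The back edge in the given class ends in an entry $u$ labeled $x$. As $u$ is a successor of the nodes of $C$, we have $u\in C$, and so $\sigma(C)=\sigma$.

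Write $\sigma$ as $f^*$. The entry $u$ is a gate, and it has an edge in $\Gamma(f)$ to a $b$-node, which is also a gate. So $x,xb\in L(f)$. Every $t\in C$ is a gate, so the factors of $\langle t\rangle$ between $x$ and $f^*$ terminate, and $b\in\alpha(\langle t\rangle)$.

Suppose that $a\in\alpha(\langle t\rangle)$. Unfolding the definition of $\alpha$ gives a star $f_1^*$ in $h$ with $x,xa\in L(f_1)$ whose entries are all successors of a node reached from $t$ along $x$-nodes. So its entries labeled $x$ lie in $C$. One of them is also a gate, and thus has a back edge to itself. Hence $f_1^*$ lies within $\sigma(C)=\sigma$. But then $xa\in L(f_1)$ yields an $a$-node of $P$ in $\sigma$, a contradiction.

\emph{Step 3.} Stars cannot shrink forever. So from any $\{n,q\}$-class or $\{x,b\}$-class with a small star, Steps 1 and 2 lead to an $x$-class as in Step 2. By symmetry, an $\{m,p\}$-class or $\{x,a\}$-class with a small star leads to an $x$-class whose values contain $a$ but not $b$.

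Also by symmetry, we may assume that $\sigma_0$ has a back edge from an $a$-node to a $b$-node of its class. Then $b\in H(\sigma_0)\subseteq\{x,b,m,n\}$. The $b$-node is not a gate, so $\sigma_0$ contains nodes of $P$ labeled $x$, $m$, and $n$. By (T), some $\{n,q\}$-class has a small star. If $x\in H(\sigma_0)$, then (T) applies to $\{m,p\}$, and otherwise it applies to $\{x,a\}$. So both kinds of $x$-classes exist.
\end{proof}

\subsection*{The graph $S$}
A \emph{type} is one of the six pairs $(1,b)$, $(1,m)$, $(1,n)$, $(2,a)$, $(2,m)$, $(2,n)$. For a type $\tau=(i,c)$ let $J_\tau$ have the nodes $a,b,m,n,p,q$, two nodes $x_1,x_2$ labeled $x$, and a second node $\hat c$ labeled $c$. Let $U_1=\{b,m,n\}$ and $U_2=\{a,m,n\}$, except that $c$ is replaced by $\hat c$ in $U_i$. Put
\[
\begin{array}{llll}
N(x_1)=U_1+x_1+a, & N(a)=U_1+x_1, & N(m)=\{x_1,p\}, & N(p)=U_1,\\
N(x_2)=U_2+x_2+b, & N(b)=U_2+x_2, & N(n)=\{x_2,q\}, & N(q)=U_2,
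\end{array}
\]
and let $N(\hat c)$ be $N(c)$ with its $x$-node replaced by $\ok$.

The graph $J_\tau$ is reducible. To see this for $i=1$, omit $\hat c$, and replace $U_1$ by $\ok$ in the first row. The resulting graph $J'$ has the component $\{x_1,a\}$ with pivot $x_1$, and the component $\{x_2,b,n,q\}$ with pivot $n$. The body of the latter has the component $\{x_2,b\}$ with pivot $x_2$. So $J'$ is reducible. We recover $J_\tau$ by forming $J'[(U_1-\hat c)+\ok]$, replacing $\ok$ with a new node $\hat c$ whose only successor is $\ok$, and adding the other successors of $\hat c$. These steps preserve reducibility by Lemma~\ref{lem:closure} and (O). The case $i=2$ is symmetric.

Choose types $\tau_j$ for $j\in\Z_{13}$ such that each type occurs two or three times. The graph $S$ consists of nodes $y_j$ labeled $x$, and of disjoint copies $J^j$ of $J_{\tau_j}[\{y_{j+1}\}]$. The successors of $y_j$ are $y_{j+1}$ and, in $J^j$, the nodes of $U_1$ and the node of $U_2$ labeled $a$. Then $S$ is strongly connected and over $K$, and each node has at most one successor per label. By (O) the graph $S_{\{y_0\}}$ is reducible, so $S$ is structured.

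The $x$-classes of $S$ are the cycle $Y=\{y_j\mid j\in\Z_{13}\}$, and the singletons $\{x_1\}$ and $\{x_2\}$ of the copies. The nodes of $J^j+y_j$ are said to have \emph{mode} $j$. Put $w_{(1,c)}=mpc$ and $w_{(2,c)}=nqc$. We need three properties.
\begin{enumerate}[label=(S\arabic*)]
\item From an $x$-node of mode $j$, the word $w_\tau x$ leads through $J^j$ to $y_{j+1}$ if $\tau=\tau_j$, and to an $x$-node of $J^j$ otherwise.
\item Let $w$ be a nonempty word without $x$, with last letter $c$, such that $wx$ labels a path from $x$ in $K$. There is a type $\tau(w)=(i,c)$ such that from $y_j$ the word $wx$ leads through $J^j$ to $y_{j+1}$ if $\tau_j=\tau(w)$, and stays in $J^j$ otherwise. From an $x$-node of $J^j$, it stays in $J^j$ if $c$ is not the letter of $\tau_j$.
\item For two distinct nodes with the same label, some word leads one of them into $Y$, and the other to an $x$-node outside $Y$.
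\end{enumerate}
Property (S1) is clear. In (S2), take $i=1$ if the letter before $c$ is $a$ or $p$, and $i=2$ if it is $b$ or $q$; if $w=c$, take $i=2$ exactly if $c=a$. For (S3), use the word $x$ for $c$ and $\hat c$ in one copy, the word $cx$ for $x_1$ and $x_2$ in one copy, and the empty word if exactly one node is in $Y$. For $y_j$ and $y_{j'}$, read $x$'s until the two modes have different types, which happens because $13$ is prime, and then use (S1). For nodes in different copies $J^j$ and $J^{j'}$, read $p$ or $q$ if their label is $m$ or $n$, and then $w_{\tau_j}x$. This separates them, or leads to two distinct nodes of $Y$.

\begin{lem}[rigidity]\label{lem:rigid}
Let $\Sigma$ be a closed subset of some $\Pos(h)$, and let $f\bis e_0$. Let $\varphi\colon\Sigma\to S$ and $\psi\colon\Sigma\to\G(f)$ be homomorphisms. Then $\psi u=\psi u'$ implies $\varphi u=\varphi u'$.
\end{lem}

\begin{proof}
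In this proof, `class' means $x$-class. A class of $\Sigma$ is \emph{cyclic} if $\varphi$ maps it onto $Y$, and \emph{still} otherwise. Nodes of $\Sigma$ inherit modes along $\varphi$. A class of any graph is \emph{periodic} if it has a \emph{phase} map to $\Z_{13}$ that increases by one along its edges. Such a map is unique up to a constant. On a cyclic class, the mode is a phase map.

Let $C$ be a class of $\Sigma$. It contains a gate and an entry of $\sigma(C)$. So all $x$-nodes in $\hub(\sigma(C))$ lie in $C$. If $C$ is periodic, then the gates in $C$ all have the same phase, because they share a successor in $C$. For cyclic $C$, let $j(C)$ be their mode. We observe:
\begin{enumerate}[label=(P\arabic*)]
\item If another class $C'$ meets $\sigma(C)$, then $\sigma(C')$ lies strictly inside $\sigma(C)$. This follows from (N).
\item A path with label $w_\tau x^l$ from a node of $C$ that is not a gate stays in $\sigma(C)$. Indeed, nodes labeled $p$ or $q$ are neither in the hub nor gates, since they are neither successors nor predecessors of $x$-nodes; and edges to $x$-nodes never leave $\sigma(C)$.
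\item If $C$ is cyclic, then a path from $\sigma(C)$ whose $\varphi$-image avoids $J^{j(C)}$ stays in $\sigma(C)$. Indeed, the nodes of the hub lie in $C$ or over $J^{j(C)}$.
\end{enumerate}
If $\psi u=\psi u'$, we can \emph{run} a word from $u$ and $u'$. By this we mean lifting one path of $\G(f)$ with that label to both nodes, and prolonging it by $x$-edges until both lifts are in classes. These two classes have the same $\psi$-image.

If some cyclic class has a non-periodic $\psi$-image, let $C_0$ be one with innermost star, and put $\Theta=\Sigma\cap\sigma(C_0)$. Otherwise put $\Theta=\Sigma$, and ignore all conditions below that mention $C_0$. By (P1), all cyclic classes in $\Theta$ other than $C_0$ have periodic images. A \emph{conflict} is a pair $(C,C')$ of a still class $C$ and a cyclic class $C'\subseteq\Theta$ that have the same, periodic, $\psi$-image.

Suppose that the lemma fails. If $C_0$ does not exist, then running a word from (S3) gives a conflict. If $C_0$ exists, take by Lemma~\ref{lem:escape} a path $\rho$ with label $wx^l$ from a node $v\in\psi(C_0)$ to a class $D\ne\psi(C_0)$. As $\psi(C_0)$ is not periodic, it has a closed walk through $v$ of length not divisible by $13$. Hence $v$ has preimages in $C_0$ of all modes. Lift $\rho$ from a mode $j\ne j(C_0)$ with $\tau_j=\tau(w)$. By (S2) and (P3), this leads to a cyclic class $C^\star\subseteq\Theta$ with image $D$. So $D$ is periodic. Lifting $\rho$ from a mode of another type leads to a still class with image $D$. Thus there is a conflict in both cases.

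Take a conflict $(C,C')$ for which $\sigma(C)$ is innermost, and let $i$ be the mode of $C$. Choose $u\in C$ and $u'\in C'$ with $\psi u=\psi u'$ such that $u$ is not a gate of $\sigma(C)$, and the mode $j$ of $u'$ satisfies $j\neq j(C_0)$ and $\tau_j\ne\tau_i$. This is possible, since the common image is periodic, and so these conditions exclude at most five values of $j$. Run $w_{\tau_i}x$. By (S1) and (P1)--(P3), the node $u$ leads to a cyclic class $C_1$ whose star is strictly inside $\sigma(C)$, and $u'$ leads to a still class $C_1'\subseteq\Theta$ of mode $j$.

Choose $u_1\in C_1$ of a mode $j'\neq j(C_1)$ such that $\tau_{j'}\ne\tau_j$ and, if $C_0$ exists, the letter of $\tau_{j'}$ is not the last letter of $w$. This excludes at most three types and one further mode. Choose $u_1'\in C_1'$ with the same $\psi$-image, and run $w_{\tau_j}x$. By (S1) and (P3), the node $u_1$ leads to a still class $C_2$ of mode $j'$ in $\sigma(C_1)$, and $u_1'$ leads to a cyclic class $C_2'\subseteq\Theta$.

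If $C_2'\ne C_0$, then $(C_2,C_2')$ is a conflict. Otherwise $\psi(C_2)=\psi(C_0)$, and we lift $\rho$ from $C_2$. By (S2) the lift stays over $J^{j'}$. So it leads to a still class $C_3$ in $\sigma(C_1)$ with image $D$, and $(C_3,C^\star)$ is a conflict. By (P1), either conflict contradicts the choice of $(C,C')$.
\end{proof}

\begin{thm}\label{thm:incomplete}
Over any set of at least seven actions, $\cMil_0$ is not complete for bisimilarity.
\end{thm}

\begin{proof}
Say that an expression $e\bis e_0$ \emph{retains $S$} if some nonempty closed subset of $\G(e)$ has a homomorphism to $S$.

By Proposition~\ref{prop:solve} and Lemma~\ref{lem:realize}(i) there are an expression $e_1$ and a homomorphism $\Pos(e_1)\to S$ that maps $I(e_1)$ onto the set $U_1$ of $J^0$. Then $\Pos(e_1)$ is over $K$, with initial labels $b,m,n$, and so $e_1\bis e_0$. By Lemma~\ref{lem:rigid} the homomorphism factors through $\G(e_1)$. So $e_1$ retains $S$.

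The expression $e_0$ does not retain $S$. For every $x$-class of $\Pos(e_0)$, and hence of $\G(e_0)$, is a single node with a loop, and cannot be mapped onto $Y$.

Write $e\asymp f$ if $e\bis f$, and some expression refines both over $\Mm$. By Lemmas~\ref{lem:refine} and~\ref{lem:realize}(ii), this symmetric relation contains $=_{\Mm}$ and $\approx_{\Mm}$, and is closed under contexts. So its transitive closure contains all theorems of $\cMil_0$.

It remains to show that if $e$ retains $S$ and $e\asymp f$, then $f$ retains $S$. Let $h$ refine both. Then $\Pos(h)$ maps onto $\G(e)$ and onto $\G(f)$. Let $\Sigma$ be the preimage of the closed subset given for $e$. By Lemma~\ref{lem:rigid}, the resulting homomorphism $\Sigma\to S$ factors through the image of $\Sigma$ in $\G(f)$, which is nonempty and closed. So $f$ retains $S$. Therefore $e_1=e_0$ is not a theorem of $\cMil_0$.
\end{proof}

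We can now collect our results into the strengthening of \cite[Thm.~7.8]{Gra23}.

\begin{thm}\label{thm:main}
$\Mil\sim\cMil_0^+$, and these systems are complete for bisimilarity. Every theorem follows by one step of transitivity from two premise-free LLEE-witnessed coinductive proofs over $\Mp$. Over seven or more actions, two cannot be lowered to one, and $\cMil_0\not\sim\Mil$.

In particular, every theorem has a derivation in $\cMil$ in which coinductive rules are nested at most twice, and the inner ones only prove instances of \eqref{den}. Over seven or more actions, nesting cannot be avoided.
\end{thm}

\begin{proof}
Theorems of $\cMil_0^+$ are theorems of $\Mil$ by Lemma~\ref{lem:den}, and these are valid by (F1). Valid equations have derivations of the stated form by Theorem~\ref{thm:two}. The two negative claims are Proposition~\ref{prop:one} and Theorem~\ref{thm:incomplete}.

A coinductive proof over $\Mp$ uses finitely many instances of \eqref{den}. These can be taken as premises, and derived by $\mathrm{LCoProof}_0$ according to Lemma~\ref{lem:den}. In a derivation without nesting, all premises of coinductive rules are theorems of $\Mm$, and can be omitted. So its conclusion is a theorem of $\cMil_0$.
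\end{proof}

\section{Summary and Conclusion}

We asked whether the coinductive rule that replaces $\RSP$ needs its premises. It does, but only for instances of the equation \eqref{den}. With that equation as an axiom, the reformulation of Milner's system becomes purely equational, and two coinductive axioms suffice for each theorem.

The positive results rest on a characterization of expressibility by the steps of the bisimulation collapse: the normed part is reducible, and every other component has a frame. The normed part can be solved already in $\Mm$. Axiom \eqref{den} enters only where the two parts of a frame overlap, and Section~\ref{sec:lower} shows that such an overlap cannot always be circumvented. The same characterization answers Milner's expressibility question in polynomial time.

The axioms of $\cMil_0^+$ form an infinite family, as they must by \cite{Sew97}, and they involve loops of unbounded nesting depth. For language equivalence, Krob \cite{Kro91} showed that much more special families of identities are complete. We leave open whether bisimilarity of star expressions has an equational basis of bounded star height.

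\begin{thebibliography}{Gra23b}

\bibitem[BCG07]{BCG07} J.~C.~M. Baeten, F.~Corradini, and C.~Grabmayer. A characterization of regular expressions under bisimulation. \emph{J. ACM} 54(2), 2007.

\bibitem[BS86]{BS86} G.~Berry and R.~Sethi. From regular expressions to deterministic automata. \emph{Theoret. Comput. Sci.} 48:117--126, 1986.

\bibitem[B\'E93]{BE93} S.~L. Bloom and Z.~\'Esik. \emph{Iteration Theories}. Springer, 1993.

\bibitem[BW98]{BW98} A.~Br\"uggemann-Klein and D.~Wood. One-unambiguous regular languages. \emph{Inform. and Comput.} 142(2):182--206, 1998.

\bibitem[Con71]{Con71} J.~H. Conway. \emph{Regular Algebra and Finite Machines}. Chapman and Hall, 1971.

\bibitem[CDL02]{CDL02} F.~Corradini, R.~De~Nicola, and A.~Labella. An equational axiomatization of bisimulation over regular expressions. \emph{J. Logic Comput.} 12(2):301--320, 2002.

\bibitem[FZ94]{FZ94} W.~Fokkink and H.~Zantema. Basic process algebra with iteration: completeness of its equational axioms. \emph{Comput. J.} 37(4):259--267, 1994.

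\bibitem[Glu61]{Glu61} V.~M. Glushkov. The abstract theory of automata. \emph{Russian Math. Surveys} 16(5):1--53, 1961.

\bibitem[Gra22]{Gra22} C.~Grabmayer. Milner's proof system for regular expressions modulo bisimilarity is complete. In \emph{Proc. LICS 2022}. arXiv:2209.12188.

\bibitem[Gra23]{Gra23} C.~Grabmayer. A coinductive reformulation of Milner's proof system for regular expressions modulo bisimilarity. \emph{Log. Methods Comput. Sci.} 19(2:17), 2023. arXiv:2203.09501.

\bibitem[Gra23b]{Gra23b} C.~Grabmayer. The image of the process interpretation of regular expressions is not closed under bisimulation collapse. arXiv:2303.08553, 2023.

\bibitem[GF20]{GF20} C.~Grabmayer and W.~Fokkink. A complete proof system for 1-free regular expressions modulo bisimilarity. In \emph{Proc. LICS 2020}. arXiv:2004.12740.

\bibitem[Kro91]{Kro91} D.~Krob. Complete systems of B-rational identities. \emph{Theoret. Comput. Sci.} 89(2):207--343, 1991.

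\bibitem[Mil84]{Mil84} R.~Milner. A complete inference system for a class of regular behaviours. \emph{J. Comput. System Sci.} 28(3):439--466, 1984.

\bibitem[SRS21]{SRS21} T.~Schmid, J.~Rot, and A.~Silva. On star expressions and coalgebraic completeness theorems. arXiv:2106.08074, 2021.

\bibitem[Sew97]{Sew97} P.~Sewell. Nonaxiomatisability of equivalences over finite state processes. \emph{Ann. Pure Appl. Logic} 90:163--191, 1997.

\bibitem[Tro93]{Tro93} D.~R. Troeger. Step bisimulation is pomset equivalence on a parallel language without explicit internal choice. \emph{Math. Structures Comput. Sci.} 3:25--62, 1993.

\bibitem[ZL23]{ZL23} Y.~Zhang and X.~Liu. Image reflection on process graphs: a novel approach for the completeness of an axiomatization of 1-free regular expressions modulo bisimilarity. arXiv:2311.01222, 2023.

\end{thebibliography}

\end{document}
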